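\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\Lift}{\mathsf L}
\newcommand{\Br}{\mathsf B}
\newcommand{\one}{\mathbf 1}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Detecting Correlation Efficiently in Stochastic Block Models:\\ The Sharp Threshold for Any Number of Communities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider two graphs subsampled with probability $s$ from one stochastic block model with $q\ge2$ symmetric communities, constant average degree $\lambda$ and divergence parameter $\epsilon\in(0,1)$, the second graph being randomly relabeled. For all $q,\lambda,\epsilon$ we determine the computational threshold $s_*$ for distinguishing this pair from two independent block models. If $s>s_*$, a polynomial-time test has vanishing error. If $s<s_*$, no polynomial of degree $n^{c}$ strongly separates the two models, where $c>0$ is a constant.

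The threshold is the growth constant of an \emph{effective number of trees}, which counts colored trees according to how well belief propagation can see their colors. It lies strictly below Otter's threshold exactly when the graphs at Otter's threshold are above the Kesten--Stigum bound. As $\lambda\to\infty$ it tends to the analogue of Otter's threshold for $q$-colored trees.
\end{abstract}

\tableofcontents

\section{Introduction}

Can one decide efficiently whether two unlabeled networks are noisy copies of the same network? For sparse correlated Erd\H{o}s--R\'enyi graphs with subsampling probability $s$, the answer is governed by Otter's constant $\alpha\approx0.338$, the reciprocal of the growth rate of the number of unlabeled trees \cite{Ott48}. Counting trees succeeds when $s>\sqrt\alpha$ \cite{MWXY24}, and there is low-degree evidence of hardness when $s<\sqrt\alpha$ \cite{DDL23}. We study the same question for graphs with communities.

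\begin{DEF}[Stochastic block model]
Fix $q\ge2$, $\lambda>0$ and $\epsilon\in(0,1)$, and put $W_{ab}=1-\epsilon+q\epsilon\one\{a=b\}$ for $a,b\in[q]$. Give the vertices $v\in[n]$ independent uniform colors $\sigma_v\in[q]$, and set $p_{uv}=W_{\sigma_u\sigma_v}/n$. Include each pair $e$ independently with probability $\lambda p_e$. The law of this graph is denoted by $\mathcal S(n,\frac\lambda n;q,\epsilon)$.
\end{DEF}

\begin{DEF}[Correlated stochastic block model]
Let $s\in(0,1)$ and $G\sim\mathcal S(n,\frac\lambda n;q,\epsilon)$. Form $A$ and $B$ by two independent subsamplings of $G$, each keeping every edge with probability $s$, and relabel $B$ by a uniform permutation. We write $\Pb$ for the law of $(A,B)$, and $\Qb$ for the law of two independent samples of $\mathcal S(n,\frac{\lambda s}n;q,\epsilon)$.
\end{DEF}

Chen, Ding, Gong and Li \cite{CDGL25} proved that communities help. For $q=2$ and $\epsilon^2\lambda s=1+\Delta$, they distinguish $\Pb$ from $\Qb$ in polynomial time when $s>\sqrt\alpha-\delta$, for a small $\delta=\delta(\epsilon,\Delta)>0$. They left open the case $q>2$ and the exact threshold. The existing evidence of hardness \cite{CDGL24,Li25} concerns only graphs below the Kesten--Stigum (KS) bound $\epsilon^2\lambda s=1$.

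We treat all parameters. A polynomial $f(A,B)$ \emph{strongly separates} $\Pb$ and $\Qb$ if $\sqrt{\operatorname{Var}_\Pb f}+\sqrt{\operatorname{Var}_\Qb f}=o(|\E_\Pb f-\E_\Qb f|)$. Let $1/\alpha_q$ be the growth rate of the number of unlabeled rooted trees with vertices colored by $[q]$. For example, $\sqrt{\alpha_2}\approx0.421$, while $\sqrt\alpha\approx0.582$.

\begin{thm}\label{main}
Fix $q\ge2$, $\lambda>0$ and $\epsilon\in(0,1)$, and let $s_*=s_*(q,\lambda,\epsilon)$ be as in Definition~\ref{def-thr}.
\begin{enumerate}
\item[(1)] If $s>s_*$, a randomized polynomial-time algorithm distinguishes $\Pb$ from $\Qb$ with error probability $o(1)$.
\item[(2)] If $s<s_*$, there is $c>0$ such that no polynomial of degree at most $n^c$ strongly separates $\Pb$ and $\Qb$.
\item[(3)] If $\epsilon^2\lambda\sqrt\alpha\le1$, then $s_*=\sqrt\alpha$. Otherwise $\sqrt{\alpha_q}\le s_*<\sqrt\alpha$. For fixed $q$ and $\epsilon$ we have $s_*\to\sqrt{\alpha_q}$ as $\lambda\to\infty$.
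\end{enumerate}
\end{thm}

\begin{remark}
The detection guarantee of \cite{CDGL25} follows, now for every $q$. With $\alpha_*$ as in Definition~\ref{def-thr}, take $\delta=\sqrt\alpha-\sqrt{\alpha_*((1+\Delta/2)/\epsilon^2)}$. Proposition~\ref{prop-thr} shows that $\delta>0$, and that $s>s_*$ whenever $\epsilon^2\lambda s\ge1+\Delta$ and $s>\sqrt\alpha-\delta$.
\end{remark}

\subsection{Other related works}

\textbf{Trees and Otter's constant.} Signed tree counts, and the bilinear test built from them, come from \cite{MWXY24}. Ganassali, Massouli\'e and Semerjian \cite{GMS24} diagonalized the likelihood ratio of correlated Galton--Watson trees in a basis indexed by unlabeled trees. Lemma~\ref{lem-fock} is a colored version of their expansion. The idea that known communities would let one count colored trees appears in \cite{CDGL24,CDGL25}. The information-theoretic threshold for correlated Erd\H{o}s--R\'enyi graphs of constant degree was found in \cite{Fen25}.

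\textbf{Community recovery.} Refining a weak estimate of the communities by belief propagation goes back to \cite{MNS16}. Our initial estimate uses a spectral result of Mohanty, Raghavendra and Wu \cite{MRW24}, which builds on \cite{BLM15}; see also \cite{DM26}. Section~\ref{sec-sub} adapts the robust reconstruction argument of Janson and Mossel \cite{JM04}.

\textbf{Low-degree polynomials.} See \cite{Hop18,KWB22} for this framework. Conditioning away dense subgraphs is taken from \cite{DDL23,CDGL24}. Expanding in the latent variables as well as the observed ones is an idea of Sohn and Wein \cite{SW25}, and sharp bounds for other problems with a planted null appear in \cite{SGSW26}. In Gaussian estimation problems, polynomials are known not to beat message passing, at constant degree \cite{MW25} and at growing degree \cite{Li26,FJSW26}. Lemma~\ref{lem-key} is in the same spirit.

\subsection{Key challenges and innovations}

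For the algorithm, the obstacle identified in \cite{CDGL25} is that estimated colors depend on the edges being counted, and tree counts must be controlled at the scale of their fluctuations. We multiply each local statistic by a centered count of a small tree, a \emph{broom}, in a reserved part of the edges. After this multiplication the colors need to be controlled only at the scale of the law of large numbers.

For the lower bound, the null is not a product measure, and polynomials of degree $\log n$ can already estimate the communities. We show that the coefficients of a polynomial of degree $n^c$ can be reproduced, at almost no cost in norm, from an arbitrarily weak independent observation of each color. This property survives cutting a large graph into trees. It therefore bounds the contribution of the large graph by a product of tree quantities.

\subsection{Discussions and perspectives}

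\underline{The nature of the lower bound.} Item (2) is an unconditional statement about polynomials. As usual, it is only evidence about general algorithms. Our test in Item (1) is not itself a polynomial, and we do not treat $s=s_*$.

\underline{The form of the threshold.} It is conjectured in \cite{CDGL25} that the threshold depends only on the optimal accuracy $\kappa$ of community recovery in one graph. Our formula does involve only inference in one graph. We have no closed form for it, and we neither prove nor disprove that it is a function of the single number $\kappa$.

\subsection{Notation and paper organization}

For a colored graph $H$, let $|H|$ be its number of edges and put
\[
w(H)=\frac{q^{-\#\{\text{colored vertices}\}}}{\operatorname{Aut}(H)}\prod_{uv\in E(H)}W_{\sigma_u\sigma_v}.
\]
For $m\in\{0,1,2\}$, let $\mathcal T_m$ be the set of isomorphism classes of finite colored trees with an ordered list of $m$ distinct marked vertices. Thus $\mathcal T_1$ consists of rooted trees. For a function $\Phi$ on $\mathcal T_m$ and $x>0$, let
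\[
\|\Phi\|_x^2=\sum_H x^{-|H|}w(H)\Phi(H)^2,
\]
and let $P_k\Phi$ be its restriction to graphs with $k$ edges. For an edge set $S$ we write $p_S=\prod_{e\in S}p_e$. Constants $C$ do not depend on $n$ and may change from line to line.

If $\mathfrak r$ is a positive semidefinite quadratic form on a space with squared norm $\mathfrak n$, then $\HS(\mathfrak r;\mathfrak n)$ denotes its Hilbert--Schmidt norm, which may be infinite. This is the $\ell^2$ norm of the min--max values of $\mathfrak r/\mathfrak n$. It is subadditive in $\mathfrak r$, multiplicative under tensor products, and at most the trace. For a linear map $L$,
\begin{equation}\label{eq-hs}
\mathfrak r\le a\,\mathfrak r'\circ L\ \text{ and }\ \mathfrak n'\circ L\le b\,\mathfrak n\quad\Longrightarrow\quad\HS(\mathfrak r;\mathfrak n)\le ab\,\HS(\mathfrak r';\mathfrak n').
\end{equation}

Section~\ref{sec-main} defines the threshold and reduces Theorem~\ref{main} to three propositions. These are proved in Sections~\ref{sec-thr}, \ref{sec-alg} and \ref{sec-low}. Auxiliary lemmas are proved in the appendix.

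\section{Main results and discussions}\label{sec-main}

\subsection{An orthogonal expansion on the colored tree}

Let $\GW_d$ be the local limit of $\mathcal S(n,\frac dn;q,\epsilon)$. Its root $o$ has a uniform color, and a vertex of color $a$ has independent $\mathrm{Poisson}(dW_{ac}/q)$ numbers of children of each color $c$. Erasing the colors gives the \emph{shape}. A function of the shape is called \emph{color-blind}. An \emph{$\eta$-survey} gives each vertex an independent label $y_v$ with law $\mathsf K(\sigma_v,\cdot)$, where $\mathsf K(a,y)=(1-\eta)/q+\eta\one\{a=y\}$.

Let $\varphi$ be a bounded function of a ball around the root, and let $H\in\mathcal T_1$. Attach to every vertex of $H$ additional offspring and descendants, independently as in $\GW_d$. Define
\[
\widehat\varphi(H)=d^{|H|}\,\E\nabla_H\varphi,\qquad
\nabla_H\varphi=\sum_{S\subset E(H)}(-1)^{|S|}\varphi(\text{root component after deleting }S).
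\]

\begin{lemma}\label{lem-fock}
The map $\varphi\mapsto\widehat\varphi$ extends to a unitary map from $L^2(\GW_d)$ onto $\{\Phi:\|\Phi\|_d<\infty\}$. For $d'>d$, let $\bar\varphi\in L^2(\GW_{d'})$ be the average of $\varphi$ over the root cluster of bond percolation with parameter $d/d'$. Then $\bar\varphi$ and $\varphi$ have the same coefficients. The same holds for uncolored trees. It also holds for surveyed trees, with $\Phi(H)^2$ replaced in the norm by its average over a survey of $H$.
\end{lemma}

We identify $\varphi$ with $\widehat\varphi$. Let $\phi_H$ be the unit vector whose coefficients are supported on $H$.

\subsection{The effective number of trees}

\begin{DEF}\label{def-thr}
Let $\mathcal A_d$ be the space of $\varphi\in L^2(\GW_d)$ that, for every $\eta>0$, almost surely equal a function of the shape and an $\eta$-survey. Let $\Pi_d$ be the orthogonal projection onto $\mathcal A_d$. Define
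\[
\mathcal N_k(d)=\sum_{|H|=|H'|=k}\langle\phi_H,\Pi_d\phi_{H'}\rangle^2,\qquad
\frac1{\alpha_*(d)}=\limsup_{k\to\infty}\mathcal N_k(d)^{1/k},
\]
\[
s_*=\inf\{s>0:\ s^2>\alpha_*(\lambda s)\}.
\]
\end{DEF}

Equivalently, $\mathcal N_k(d)=\HS(\|P_k\cdot\|_d^2;\|\cdot\|_d^2)^2$ on $\mathcal A_d$. If $\mathcal A_d$ consists of the color-blind functions, this is the number of rooted trees with $k$ edges. If all colors were visible, it would be the number of colored rooted trees. In general, $\Pi_d$ is belief propagation with a vanishing survey:

\begin{lemma}\label{lem-limit}
For $\varphi\in L^2(\GW_d)$, the conditional expectation of $\varphi$ given the shape and an $\eta$-survey converges to $\Pi_d\varphi$ in $L^2$ as $\eta\downarrow0$, under a suitable coupling of the surveys.
\end{lemma}

\begin{proposition}\label{prop-thr}
The function $\alpha_*$ is nonincreasing, with values in $[\alpha_q,\alpha]$. It equals $\alpha$ if $\epsilon^2d<1$, is smaller than $\alpha$ if $\epsilon^2d>1$, and tends to $\alpha_q$ as $d\to\infty$.
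\end{proposition}

\begin{proposition}\label{prop-alg}
Suppose that some $s_0<s$ satisfies $s_0^2>\alpha_*(\lambda s_0)$ and $\epsilon^2\lambda s_0\ne1$. Then a randomized polynomial-time test has error $o(1)$.
\end{proposition}

\begin{proposition}\label{prop-low}
Suppose that some $s_1>s$ satisfies $s_1^2<\alpha_*(\lambda s_1)$. Then there are $c,C>0$ and an event $\mathcal G$, determined by $(\sigma,G)$ and of probability $1-o(1)$, such that every polynomial $f$ of degree at most $n^c$ satisfies
\[
|\E_\Pb[f\one_{\mathcal G}]|\le C\sqrt{\E_\Qb f^2}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\alpha_*$ is nonincreasing, $s_0^2>\alpha_*(\lambda s_0)$ for all $s_0>s_*$, and $s_1^2<\alpha_*(\lambda s_1)$ for all $s_1<s_*$. Hence Proposition~\ref{prop-alg} gives Item (1). Applying Proposition~\ref{prop-low} to $f-\E_\Qb f$, and Cauchy--Schwarz on $\mathcal G^c$, gives
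\[
|\E_\Pb f-\E_\Qb f|\le2C\sqrt{\operatorname{Var}_\Qb f}+o(1)\sqrt{\operatorname{Var}_\Pb f},
\]
which is Item (2). Item (3) follows from Proposition~\ref{prop-thr} and the bound $s_*\le\max\{d/\lambda,\sqrt{\alpha_*(d)}\}$, valid for every $d$.
\end{proof}

\subsection{Lifts and brooms}

Let $\Phi$ be a finitely supported function of colored graphs, possibly with marks. Let $H$ have coloring $\sigma$, and let $\sigma'$ be another coloring. With $v$ ranging over the colored vertices, put
\begin{equation}\label{eq-recolor}
\Phi(H;\sigma')=\sum_{(j_v)}\frac1{\prod_vj_v!}\sum_{(c_{v,i})}\ \prod_v\prod_{i=1}^{j_v}\frac{W_{\sigma_vc_{v,i}}-W_{\sigma'_vc_{v,i}}}q\ \Phi(H').
\end{equation}
Here $H'$ is $H$ recolored by $\sigma'$, with $j_v\ge0$ new leaves of colors $c_{v,1},\dots,c_{v,j_v}$ attached at each $v$. The \emph{lift} of $\Phi$ is the following function of surveyed graphs:
\[
\Lift_\eta\Phi(H,y)=\sum_{\sigma'}\prod_v\mathsf K^{-1}(y_v,\sigma'_v)\,\Phi(H;\sigma').
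\]
The rows of $\mathsf K^{-1}$ sum to $1$ and have $\ell^1$ norm at most $2/\eta$. Averaging over $y_v$ forces $\sigma'_v=\sigma_v$ and $j_v=0$, so it undoes the lift at $v$. In particular $\|\Phi\|_x\le\|\Lift_\eta\Phi\|_x$.

\begin{lemma}\label{lem-lift}
Let $\mathcal N_k(d,\eta)=\HS(\|P_k\cdot\|_d^2;\|\Lift_\eta\cdot\|_d^2)^2$, on finitely supported functions on $\mathcal T_1$. Then $\limsup_{\eta\downarrow0}\mathcal N_k(d,\eta)\le\mathcal N_k(d)$.
\end{lemma}

For $\ell\ge2$, an \emph{$\ell$-broom} in a tree consists of a vertex of degree $\ell+1$, its \emph{center}, and $\ell$ of its neighbors that are leaves. The remaining neighbor is its \emph{base}. We require all these vertices, including the base, to be unmarked. For $\Phi$ on $\mathcal T_m$ with $m\in\{1,2\}$, define $\Br_\ell\Phi$ on $\mathcal T_{m-1}$ by
\[
\Br_\ell\Phi(H)=\sum_{\ell\text{-brooms of }H}\Phi(H\text{ minus the broom, with the base as the }m\text{-th mark}).
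\]
Let $P_{k,\ell}$ be the restriction to trees with $k$ edges and no vertex of degree $\ell$ or $\ell+1$.

\begin{lemma}\label{lem-broom}
Let $k\ge1$ and $x'>x>0$.
\begin{enumerate}
\item[(1)] $\ell!\,\|P_{k+\ell+1}\Br_\ell\Phi\|_x^2\ge x^{-\ell-1}\|P_{k,\ell}\Phi\|_x^2$.
\item[(2)] If $m=2$ and $\Phi$ has finite support, then $\ell!\,\|\Lift_\eta\Br_\ell\Phi\|_{x'}^2\le C^\ell\|\Lift_\eta\Phi\|_x^2$, where $C=C(x,x')$.
\item[(3)] For any squared Hilbert norm $\mathfrak n$ for which $P_k$ is bounded, there is $2\le\ell\le18\sqrt k$ with $\HS(\|P_{k,\ell}\cdot\|_x^2;\mathfrak n)^2\ge\frac12\HS(\|P_k\cdot\|_x^2;\mathfrak n)^2$.
\end{enumerate}
\end{lemma}

\section{Estimation of the threshold}\label{sec-thr}

In this section we prove Proposition~\ref{prop-thr}. The space $\mathcal A_d$ contains the color-blind functions, on which $P_k$ is a projection whose rank is the number of rooted trees with $k$ edges. Also $\mathcal N_k$ is at most the number of colored rooted trees with $k$ edges. Thus $\alpha_q\le\alpha_*\le\alpha$.

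For a closed subspace $\mathcal X\subset L^2(\GW_d)$ and $s\in(0,1)$, let $\mathcal Z(\mathcal X,s)=\HS(\|\cdot\|_{d/s}^2;\|\cdot\|_d^2)^2$ on $\mathcal X$. This is the squared Hilbert--Schmidt norm of $\sum_{k,l}s^{(k+l)/2}P_k\Pi_{\mathcal X}P_l$. Keeping the diagonal blocks gives a lower bound, and subadditivity gives an upper bound:
\[
\sum_ks^{2k}\mathcal N_k(d)\le\mathcal Z(\mathcal A_d,s)\le\Big(\sum_ks^k\mathcal N_k(d)^{1/2}\Big)^2.
\]
Hence $\sqrt{\alpha_*(d)}=\sup\{s:\mathcal Z(\mathcal A_d,s)<\infty\}$.

For $d'>d$, Lemma~\ref{lem-fock} gives $\mathcal A_d\subset\mathcal A_{d'}$, because percolation does not look at colors. For fixed $\Phi$, the ratio $\|\Phi\|_{d/s}^2/\|\Phi\|_d^2$ is the mean of $s^k$ under weights proportional to $d^{-k}\|P_k\Phi\|_1^2$, so it is nondecreasing in $d$. By the min--max principle $\mathcal Z(\mathcal A_d,s)$ is nondecreasing in $d$. Therefore $\alpha_*$ is nonincreasing.

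\subsection{Below the Kesten--Stigum bound}\label{sec-sub}

Let $\epsilon^2d<1$. Let $Q_a$ be the law of the shape and the $\eta$-survey up to depth $r$, given $\sigma_o=a$. Put $x_r=\max_{a,b,c}\int(Q_a-Q_b)^2/Q_c$, so that $x_0=O(\eta^2)$. The corresponding law $Q'_a$ at depth $r+1$ is the product of $\mathsf K(a,\cdot)$ and the Poisson process with intensity $\Lambda_a=\frac dq\sum_bW_{ab}Q_b$. Therefore
\[
\int\frac{Q'_aQ'_b}{Q'_c}=(1+O(\eta^2))\exp\int\frac{(\Lambda_a-\Lambda_c)(\Lambda_b-\Lambda_c)}{\Lambda_c}.
\]
By convexity of $t\mapsto1/t$ we have $\int(\Lambda_a-\Lambda_b)^2/\Lambda_c\le\epsilon^2d\,x_r$. Expanding the exponential gives $x_{r+1}\le\epsilon^2d\,x_r+O(x_r^2+\eta^2)$ when $x_r\le1$. Hence $\sup_rx_r=O(\eta^2)$, and the posterior of the root color tends to the uniform law as $\eta\to0$.

Let $\varphi$ be a bounded function of the ball of radius $j$. Its conditional expectation given the shape and the survey is a continuous function of the survey likelihoods in the ball and the posteriors computed from the subtrees at depth $j$. By Lemma~\ref{lem-limit}, $\Pi_d\varphi=\E[\varphi\mid\text{shape}]$. So $\mathcal A_d$ consists of the color-blind functions, and $\alpha_*(d)=\alpha$.

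\subsection{Above the Kesten--Stigum bound}

Let $\epsilon^2d>1$, and let $e_a$ be the standard basis of $\mathbb R^q$. The martingale $(d\epsilon)^{-r}\sum_{|v|=r}(e_{\sigma_v}-\one/q)$ has increments of second moment $O((\epsilon^2d)^{-r})$, so it has an $L^2$ limit $\mathbf m$. Replacing each $e_{\sigma_v}-\one/q$ by $\eta^{-1}(e_{y_v}-\one/q)$ changes its $r$-th term by $O_\eta((\epsilon^2d)^{-r/2})$ in $L^2$. Hence the coordinates of $\mathbf m$ lie in $\mathcal A_d$.

Let $\mathcal E\subset\mathcal A_d$ consist of the functions invariant under permutations of the colors. Let $t_1,t_2,\dots$ be the subtrees of the root. Given $\sigma_o=a$, they form a Poisson process. Write $I_a(\varphi_1,\dots,\varphi_j)$ for the multiple Wiener--It\^o integral of $\varphi_1\otimes\dots\otimes\varphi_j$ against this process. It is a fixed polynomial in the sums $\sum_i\prod_{l\in\beta}\varphi_l(t_i)$, $\beta\subset[j]$, so it lies in $\mathcal A_d$ if the $\varphi_l$ do. If all $\varphi_l\in\mathcal E$, it does not depend on $a$ and lies in $\mathcal E$. Let $\mathcal E'$ be the closed span of these latter integrals.

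We claim that $\mathcal E'\ne\mathcal E$. The function $\psi_0=\sum_{i\ne j}\langle\mathbf m(t_i),\mathbf m(t_j)\rangle$ lies in $\mathcal E$. On the event that the root has two children, permuting the colors inside one subtree preserves null sets, since $W>0$, and fixes every element of $\mathcal E'$. The average of $\psi_0$ over these permutations is $0$. But the mean of $\psi_0$ on this event is $2\epsilon^2(1-1/q)>0$. So $\psi_0\notin\mathcal E'$, and we can fix a unit vector $\psi\in\mathcal E$ orthogonal to $\mathcal E'$.

Suppose that $\mathcal Z(\mathcal E,s)<\infty$. Diagonalize $\|\cdot\|_{d/s}^2$ on $\mathcal E$, with eigenvectors $\varphi_i$ and eigenvalues $\mu_i$. The normalized integrals $I_a(\varphi_{i_1},\dots,\varphi_{i_j})$, indexed by multisets, are orthonormal. Their coefficients are symmetrized products of the $\widehat\varphi_{i_l}$, with one extra edge for each factor. So $\|\cdot\|^2_{d/s}$ takes the value $\prod_ls\mu_{i_l}$ on them. Summing squares of diagonal entries gives
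\begin{equation}\label{eq-rec}
\mathcal Z(\mathcal E,s)\ge\prod_i(1-s^2\mu_i^2)^{-1}+\|\psi\|_{d/s}^4 .
\end{equation}

Let $\mathsf R(z)$ be the generating function of rooted trees by their number of vertices. Since $\mathcal E$ contains the color-blind functions, the min--max principle gives $\sum_i(s\mu_i)^{2j}\ge\mathsf R(s^{2j})$. With $u=s^2\mathcal Z(\mathcal E,s)=\sum_i(s\mu_i)^2$, we obtain from \eqref{eq-rec}
\begin{equation}\label{eq-u}
u\ge\Xi(s)e^u+s^2\|\psi\|_{d/s}^4,\qquad \Xi(s)=s^2\exp\sum_{j\ge2}\frac{\mathsf R(s^{2j})}j .
\end{equation}
Maximizing $u-\Xi e^u$ over $u$ yields $s^2\|\psi\|_{d/s}^4\le-\log(e\,\Xi(s))$. Otter's identities $\mathsf R(z)=z\exp\sum_{j\ge1}\mathsf R(z^j)/j$ and $\mathsf R(\alpha)=1$ \cite{Ott48} show that $\Xi(s)\to1/e$ as $s\uparrow\sqrt\alpha$. On the other hand, $s^2\|\psi\|_{d/s}^4$ is positive and increasing in $s$. This is a contradiction for $s$ close to $\sqrt\alpha$. Hence $\alpha_*(d)<\alpha$.

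\subsection{The limit of large degree}

We show by induction on the depth of $H$ that $\operatorname{dist}(\phi_H,\mathcal A_d)\to0$ as $d\to\infty$. Suppose that the root of $H$ has color $a$ and subtrees $H_1,\dots,H_j$, where $j\ge0$. Then $\phi_H=\one\{\sigma_o=a\}X$, where $X$ is a constant independent of $d$ times $d^{-j/2}I_a(\phi_{H_1},\dots,\phi_{H_j})$. In the diagram formula for the fourth moment of $I_a$, every partition has at most $2j$ blocks, and each block contributes $O(d)$. So, inductively, $\E\phi_H^4$ is bounded uniformly in $d\ge1$.

Replace each $\phi_{H_l}$ by its projection onto $\mathcal A_d$. This gives $X'\in\mathcal A_d$ with $\E[(X-X')^2\mid\sigma_o=a]\to0$, by the isometry. Let $\hat\sigma$ be the index of the largest coordinate of $\mathbf m$. Since $\E|\mathbf m-(e_{\sigma_o}-\one/q)|^2\to0$, we have $\hat\sigma=\sigma_o$ with probability tending to $1$. Multiply $\one\{\hat\sigma=a\}$ by $X'$ clipped to $[-K,K]$. The product lies in $\mathcal A_d$, and its distance to $\phi_H$ tends to $0$ as $d\to\infty$ and then $K\to\infty$. This completes the induction.

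Now fix $s>\sqrt{\alpha_q}$. Normalized sums of the $\phi_H$ over orbits of color permutations are orthonormal and invariant, and their distance to $\mathcal E$ tends to $0$. Hence $\liminf_{d\to\infty}\mathcal Z(\mathcal E,s)\ge\frac1{q!}\sum_Hs^{2|H|}=\infty$. If $\mathcal Z(\mathcal E,s)$ is finite, then \eqref{eq-u} gives $u\ge s^2u^2/2$, that is, $\mathcal Z(\mathcal E,s)\le2/s^4$. So it is infinite for large $d$, and then $\alpha_*(d)\le s^2$. This completes the proof of Proposition~\ref{prop-thr}.

\section{The detection algorithm}\label{sec-alg}

In this section we prove Proposition~\ref{prop-alg}. Put $d_0=\lambda s_0$ and $d_1=(\lambda s-d_0)/3$. Each edge of $A$ independently receives one of four types. With probability $d_0/(\lambda s)$ it goes to $A^0$. With probability $d_1/(\lambda s)$ each, it goes to $A^1$, or to a directed graph $A^2$ in one direction, or to $A^2$ in the other direction. We split $B$ in the same way, independently.

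In the \emph{independent version} of this split, the four types occur independently on each pair given $\sigma$, with the same marginals. The true law has density at most $\exp(C|A|/n)$ with respect to it, and this is bounded by a constant with high probability. We may therefore prove approximations in probability for one graph in the independent version. We condition throughout on $\sigma$, with color classes of sizes $n/q+O(\sqrt n)$. This holds with probability as close to $1$ as we wish.

\subsection{The ideal statistics}

Fix $\ell\ge2$. Let $\Phi$ be a finitely supported function on $\mathcal T_1$ that vanishes on one-vertex trees. Put
\[
\varphi_v=\sum_{S\ni v}d_0^{-|S|}\Phi(S,v)\prod_{e\in S}(A^0_e-d_0p_e),\qquad
\xi_v=\sum_{u,w_1,\dots,w_\ell}\Big(A^1_{vu}-\frac{d_1}n\Big)\prod_{i=1}^\ell\Big(A^1_{uw_i}-\frac{d_1}n\Big).
\]
Here $S$ ranges over subtrees of the complete graph, colored by $\sigma$, and $v,u,w_1,\dots,w_\ell$ are distinct. Define $\xi^0_v$ like $\xi_v$, but center each $A_e^1$ by $d_1p_e$. Let $b_n=(n\,\ell!\,d_1^{\ell+1})^{-1/2}$. Define $Y_\Phi(A)$ as $b_n\sum_v\varphi_v\xi_v^0$, keeping only the terms in which $S$ avoids $u,w_1,\dots,w_\ell$.

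\begin{lemma}\label{lem-clt}
Under $\Pb$, any finitely many variables $Y_\Phi(A),Y_{\Phi'}(B)$ are asymptotically jointly Gaussian and centered. Moreover,
\[
\E Y_\Phi(A)^2\to\|\Phi\|_{d_0}^2,\qquad \E Y_\Phi(A)Y_\Phi(B)\to\ell!\,d_1^{\ell+1}\|\Br_\ell\Phi\|_\lambda^2 .
\]
\end{lemma}

\begin{proof}
We may take the relabeling to be the identity. Each statistic is $n^{-1/2}$ times a sum, over trees, of products of centered variables, and variables on different pairs are independent. A product of $j$ terms has mean zero unless each pair in their union $U$ is used at least twice. In that case its mean is $O(n^{-|U|})$, and $U$ has at most $j/2$ components. So $|V(U)|-|U|\le j/2$, with equality only when the trees coincide in pairs. This gives Wick's formula in the limit.

The covariance of $A^0_e$ and $A^1_e$ is $O(n^{-2})$. So only trees whose edges agree in type contribute to the variance, and the types determine $v$. This gives the first limit.

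The cross moment equals $\E(\E[Y_\Phi(A)\mid G])^2$. Since $\E[A_e^i-d_ip_e\mid G]=\frac{d_i}\lambda(G_e-\lambda p_e)$ for $i=0,1$,
\[
\E[Y_\Phi(A)\mid G]=b_n\,\ell!\,d_1^{\ell+1}\sum_{\text{trees }S}\lambda^{-|S|}\Br_\ell\Phi(S)\prod_{e\in S}(G_e-\lambda p_e).
\]
The second limit follows by orthogonality.
\end{proof}

\subsection{Approximating the statistics}

\begin{lemma}\label{lem-survey}
Suppose that $\epsilon^2d_0>1$, and consider the independent version. There are $\eta_0>0$ and a polynomial-time algorithm that computes $\hat y\in[q]^n$ from $(A^0,A^2)$, with the following property. One can couple $\hat y$ with an $\eta_0$-survey $y$ of $\sigma$, independent of $(A^0,A^1)$ given $\sigma$, so that with high probability $\hat y$ agrees with $y$ at all but $o(n)$ vertices, up to a permutation of $[q]$.
\end{lemma}

If $\epsilon^2d_0<1$, then $\mathcal A_{d_0}$ is color-blind and no survey is needed. For a bounded function $\tilde\varphi$ of the surveyed shape of a ball, and a permutation $\rho$ of $[q]$, let
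\[
X^\rho(A)=b_n\sum_v\tilde\varphi(\text{the ball around $v$ in $A^0$, with labels }\rho\hat y)\,\xi_v .
\]
We take $\tilde\varphi$ to vanish outside a finite list of surveyed trees. This statistic is computable from $A$.

\begin{lemma}\label{lem-approx}
Let $\Phi\in\mathcal A_{d_0}$ vanish on one-vertex trees, and let $\zeta>0$. For every large $L$ there is $\tilde\varphi$ such that the following holds with probability at least $1-\zeta$ for large $n$. For the permutation $\rho$ that aligns $\hat y$ with $y$,
\[
|X^\rho(A)-Y_{P_{\le L}\Phi}(A)|\le\zeta .
\]
\end{lemma}

\begin{proof}
We first show that $\E(\xi_v-\xi_v^0)^2=O(1/n)$. Each term of the difference has at least one factor replaced by $\delta_e=d_1(p_e-1/n)$. If only the factor on $vu$ is replaced, orthogonality gives second moment $O(1/n)$. If a factor on some $uw_i$ is replaced, summing over $w_i$ gives $\sum_w\delta_{uw}=O(n^{-1/2})$, and the remaining sum has bounded second moment.

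Next, $\E\xi^0_v\xi^0_{v'}$ and $\E\varphi_v\varphi_{v'}$ are $O(1)$ for $v=v'$ and $O(1/n)$ otherwise, since both vertices must lie in one tree. Consequently,
\begin{equation}\label{eq-op}
\E\Big(\sum_va_v\xi_v\Big)^2\le C\sum_va_v^2\qquad\text{for all }a\in\mathbb R^n,
\end{equation}
where $C$ does not depend on $L$ or $\tilde\varphi$. By independence of $A^0$ and $A^1$, we also get $\E(b_n\sum_v\varphi_v(\xi_v-\xi^0_v))^2=O(1/n)$. The terms omitted from $Y$ have one free vertex fewer, so they have second moment $O(1/n)$. Thus $Y_{P_{\le L}\Phi}=b_n\sum_v\varphi_v\xi_v+o(1)$ in probability, where $\varphi_v$ is built from $P_{\le L}\Phi$.

By the definition of $\mathcal A_{d_0}$, we can choose $L$ and $\tilde\varphi$ so that $\tilde\varphi$ is arbitrarily close to $P_{\le L}\Phi$ in $L^2$ of the $\eta_0$-surveyed tree. Let $\tilde\varphi_v$ be its value on the ball around $v$ with labels $y$. We have
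\[
\E\Big[\tilde\varphi_v\prod_{e\in S}(A^0_e-d_0p_e)\Big]=\prod_{e\in S}d_0p_e(1-d_0p_e)\cdot\E\nabla_S\tilde\varphi_v,
\]
where $\nabla_S$ is the iterated difference in the edges of $S$. By local convergence, the last expectation tends to its value on the tree. Expanding the square and using Lemma~\ref{lem-fock} gives
\[
\frac1n\sum_v\E(\tilde\varphi_v-\varphi_v)^2\to\|\tilde\varphi-P_{\le L}\Phi\|_{d_0}^2 .
\]
Replacing $y$ by $\rho\hat y$ changes $o(n)$ labels, and hence $o(n)$ balls, with high probability. All these quantities are independent of $A^1$. So \eqref{eq-op} and Markov's inequality finish the proof.
\end{proof}

By symmetry, the other choices of $\rho$ approximate the ideal statistics computed with permuted colors. Those have the same law as $Y(A)$.

\subsection{The test}

Let $\mathcal A^0\subset\mathcal A_{d_0}$ be the subspace of functions vanishing on one-vertex trees. It has codimension at most $q$. Given $k$, choose $\ell$ by Lemma~\ref{lem-broom}(3), applied on $\mathcal A_{d_0}$, and consider the finite-rank form
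\[
\mathfrak s(\Phi)=(d_1/\lambda)^{\ell+1}s_0^k\,\|P_{k,\ell}\Phi\|_{d_0}^2 .
\]
Let $\Phi_1,\dots,\Phi_N$ be an orthonormal basis of the range of the corresponding operator on $\mathcal A^0$, and let $\Sigma$ be the matrix of $\mathfrak s$ in this basis. By eigenvalue interlacing, its Frobenius norm satisfies
\[
\|\Sigma\|^2\ge(d_1/\lambda)^{2\ell+2}s_0^{2k}\big(\tfrac12\mathcal N_k(d_0)-q\big).
\]
This is unbounded in $k$, because $\ell\le18\sqrt k$ and $s_0^2>\alpha_*(d_0)$.

Let $Y=(Y_{P_{\le L}\Phi_i})_{i\le N}$ with $L\ge k$, and let $X^\rho$ be the vector of approximations. The test outputs $\Pb$ if and only if
\[
\max_{\rho,\rho'}\ \langle X^\rho(A),\Sigma X^{\rho'}(B)\rangle>\tfrac12\|\Sigma\|^2 .
\]
By Lemmas~\ref{lem-clt} and \ref{lem-broom}(1), the limiting covariance $\Gamma$ of $Y(A)$, and its limiting cross-covariance $\Gamma'$ with $Y(B)$ under $\Pb$, satisfy $\Sigma\preceq\Gamma'\preceq\Gamma\preceq I$. So under $\Pb$ the limit of $\langle Y(A),\Sigma Y(B)\rangle$ has mean $\operatorname{tr}(\Sigma\Gamma')\ge\|\Sigma\|^2$ and variance $\operatorname{tr}(\Sigma\Gamma)^2+\operatorname{tr}(\Sigma\Gamma')^2\le2\|\Sigma\|^2$, where the matrices are squared before taking traces. Under $\Qb$ it has mean $0$ and variance at most $\|\Sigma\|^2$.

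Apply Chebyshev's inequality, with a union bound over $(\rho,\rho')$ under $\Qb$, and then Lemma~\ref{lem-approx} with $\zeta$ small. The limiting error is $O((q!)^2/\|\Sigma\|^2)$ plus an arbitrarily small term. Hence every fixed error level is attained.

Each such test is specified by a finite table: $\ell$, $\Sigma$ and the functions $\tilde\varphi_i$, all of which may be taken rational. It runs in time $O(n^C)$ with $C$ independent of the table. To obtain error $o(1)$, list all tables and try the first $\log n$ of them, stopping each after $n^{C+1}$ steps. Estimate their errors on $n$ simulated samples from $\Pb$ and from $\Qb$, and use the best one. By Hoeffding's inequality all these estimates are accurate to $o(1)$. This proves Proposition~\ref{prop-alg}.

\section{The low-degree lower bound}\label{sec-low}

In this section we prove Proposition~\ref{prop-low}. Put $d=\lambda s$ and $d''=\lambda s_1$. Fix $d',\lambda'$ such that
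\begin{equation}\label{eq-par}
d<d'<d''<\lambda'<\lambda,\qquad (d''/\lambda')^2<\alpha_*(d'').
\end{equation}
Let $D=\lfloor n^c\rfloor$, where $c\le1/(100q)$ will be chosen at the end.

\subsection{Reduction to a Hilbert--Schmidt bound}

The event $\mathcal G$ will be invariant under relabeling. So we may average $f$ over separate relabelings of $A$ and $B$, which preserves $\E_\Pb[f\one_{\mathcal G}]$ and does not increase $\E_\Qb f^2$.

Let $\mathcal V$ be the space of multilinear polynomials $g$ of degree at most $D$ in the edge variables that are invariant under relabeling. Give it the squared norm $\mathfrak n(g)=\E g(A/d)^2$. Write $f=\sum f_{ij}g_i(A/d)g_j(B/d)$ in an orthonormal basis, so that $\E_\Qb f^2=\sum f_{ij}^2$. We have $\E[g(A/d)\mid\sigma,G]=g(G/\lambda)$, and likewise for $B$. By conditional independence and Cauchy--Schwarz, it suffices to prove
\begin{equation}\label{eq-goal}
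\HS\big(\E[\one_{\mathcal G}\,g(G/\lambda)^2];\mathfrak n\big)=O(1).
\end{equation}

Let $\chi_1,\dots,\chi_{q-1}$ be an orthonormal basis of the centered functions on $[q]$. A \emph{pattern} is a graph whose non-isolated vertices have colors in $[q]$ and whose isolated vertices have tags in $[q-1]$. A copy of it on $[n]$ consists of an edge set $S$, a coloring of $V(S)$, and a tagged set $J$ disjoint from $V(S)$. Put $\chi_J=\prod_{u\in J}\chi_{\mathrm{tag}(u)}(\sigma_u)$. To this copy associate the function
\[
\chi_J\prod_{v\in V(S)}\sqrt q\,\one\{\sigma_v\text{ is the prescribed color}\}\prod_{e\in S}\frac{G_e-\lambda p_e}{\sqrt{\lambda p_e(1-\lambda p_e)}} .
\]
These functions form an orthonormal basis for the functions of $(\sigma,G)$. Let $\psi_H$ be their sum over the $N_H$ copies of $H$, divided by $\sqrt{N_H}$.

For $g\in\mathcal V$, put $F(S,J)=\E[\chi_J\,\partial_Sg(p)\mid\sigma_{V(S)}]$. This depends only on the pattern $H$ formed by $S$, its colors and $J$. Define
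\[
\Phi(H)=\varrho_H F(S,J),\qquad\varrho_H=\prod_{i=0}^{|V(H)|-1}(1-i/n).
\]
It vanishes unless $|S|\le D$ and $|J|\le2D$, and then $\varrho_H=1-o(1)$. For patterns, the norms $\|\cdot\|_x$ use the weight $w_n(H)=n^{|V(H)|-|H|}w(H)$. Taylor expansion of $g$ at $p$ gives $g(G/\lambda)=\sum_Hc_H\psi_H$, where, uniformly in $H$ and $g$,
\begin{align}
c_H^2&=(1+o(1))\,\mathfrak r_H(g),\qquad \mathfrak r_H(g):=\lambda^{-|H|}w_n(H)\Phi(H)^2,\notag\\
\mathfrak n(g)&=(1+o(1))\|\Phi\|_d^2=(1+o(1))\sum_{S,J}\E\big[d^{-|S|}p_SF(S,J)^2\big].\label{eq-pars}
\end{align}

\subsection{Removing atypical patterns}

The \emph{excess} of a graph is the sum of $(|E|-|V|)_+$ over its components. Removing $x$ suitable edges from a graph of excess $x$ leaves at most one cycle in each component. Hence the number of patterns with $k$ edges, excess $x$ and $j$ isolated vertices is at most
\begin{equation}\label{eq-count}
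C^k(2k+1)^{2x}(j+1)^q .
\end{equation}
Call such a pattern \emph{dense} if $x>K_1k/\log n$, and \emph{sparse} otherwise.

\begin{lemma}\label{lem-dense}
For a large constant $K_1$, there is an invariant event $\mathcal G$ of probability $1-o(1)$ such that $\sum\E[\one_{\mathcal G}\psi_H^2]=O(1)$. The sum is over dense $H$ with $k\le D$ and $j\le2D$.
\end{lemma}

\begin{proof}
Let $K$ be a pattern in which every component has more edges than vertices, and let $x=|K|-|V(K)|\ge1$. Define $\theta_K$ like $\psi_K$, but take the absolute value of each term. Then $\E\theta_K\le C^{|K|}n^{-x/2}$. Let $\mathcal G$ be the event that $\theta_K\le C_1^{|K|}n^{-x/4}$ for all such $K$ with $|K|\le D$. If $C_1$ is large, Markov's inequality and \eqref{eq-count} show that $\mathcal G$ has probability $1-o(1)$.

Write a dense $H$ as $K\sqcup R$, where $K$ collects the components with more edges than vertices. Then $\psi_H=N_K^{-1/2}\sum_\kappa\chi_\kappa\psi_R^\kappa$. Here $\kappa$ ranges over copies of $K$, $\chi_\kappa$ is its basis function, and $\psi_R^\kappa$ is the normalized sum over copies of $R$ avoiding $V(\kappa)$. The last variable is independent of $\chi_\kappa$ and has second moment $1$. By Cauchy--Schwarz,
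\[
\E[\one_{\mathcal G}\psi_H^2]\le\E\Big[\one_{\mathcal G}\,\theta_K\,N_K^{-1/2}\sum_\kappa|\chi_\kappa|(\psi_R^\kappa)^2\Big]\le(CC_1)^kn^{-3x/4}.
\]
By \eqref{eq-count}, the sum over dense patterns is at most $\sum_kC^k\sum_{x>K_1k/\log n}n^{-x/2}$. This is $O(1)$ when $K_1$ is large.
\end{proof}

\begin{lemma}\label{lem-iso}
There is $c_0>0$ such that $\mathfrak r_H\le C^{k+1}(1-c_0)^j\,\mathfrak n$ whenever $H$ has $k$ edges and $j$ isolated vertices.
\end{lemma}

\begin{proof}
Generate $G$ by thinning an Erd\H{o}s--R\'enyi graph $G_0$ with edge probability $q\lambda/n$, independent of $\sigma$. For any function $h$, the variable $\E[h(G)\mid G_0,\sigma]$ does not depend on the colors of isolated vertices of $G_0$. So its Efron--Stein component in $\sigma$ indexed by a set $U$ vanishes unless no vertex of $U$ is isolated in $G_0$. Each pair affects two vertices, so by Finner's inequality \cite{Fin92} that event has probability at most $(1-c_0)^{|U|}$. By Cauchy--Schwarz over $G_0$, the components of $\E[h(G)\mid\sigma]$ of order at least $j$ have total squared norm at most $(1-c_0)^j\E h^2$.

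Apply this to $h_S=\partial_Sg(G/\lambda)$, for which $\E[h_S\mid\sigma]=\partial_Sg(p)$. We get $\sum_{|J|=j}\E F(S,J)^2\le(1-c_0)^j\E h_S^2$. Expanding $h_S$ at $p$ gives
\[
\sum_{|S|=k}n^{-k}\E h_S^2\le C^k\sum_{S'}\binom{|S'|}ks^{|S'|}\,\E\big[d^{-|S'|}p_{S'}(\partial_{S'}g(p))^2\big].
\]
Since $\binom iks^i\le(1-s)^{-k}$, the right side is at most $C^{k+1}\mathfrak n(g)$.
\end{proof}

By Lemma~\ref{lem-iso} and \eqref{eq-count}, if $K_2$ is a large constant, the sparse patterns with $j>K_2k$ contribute a form of bounded trace. Since $\sum c_H^2\le\mathfrak n(g)$, Lemma~\ref{lem-dense} shows that $\E[\one_{\mathcal G}(\sum_{\text{dense}}c_H\psi_H)^2]$ also has bounded trace. Call the remaining patterns \emph{regular}. Thus \eqref{eq-goal} follows once we show that
\begin{equation}\label{eq-goal2}
\sum_{k\le D}\HS\Big(\sum_{H\text{ regular},\,|H|=k}\mathfrak r_H\,;\ \mathfrak n\Big)=O(1).
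\end{equation}

\subsection{Lifting a polynomial}

The next lemma is the main step. Lifting changes the coefficients of a low-degree polynomial only through graphs with extra cycles or merged components, and each of these costs a power of $n$.

\begin{lemma}\label{lem-key}
For every fixed $\eta>0$ and all large $n$, we have $\|\Lift_\eta\Phi\|_d^2\le2\,\mathfrak n(g)$ for all $g\in\mathcal V$.
\end{lemma}

\begin{proof}
Fix a copy $(S,J)$ of $H$, with vertex set $V$. We may assume $|V|\le4D$, since otherwise the lift vanishes at $H$. Let $\E_S$ denote expectation given the colors on $V(S)$. For a recoloring $\sigma'$ of $V(S)$, let $p'$ be the resulting version of $p$. The factor $\varrho_H$ was chosen so that the leaves in \eqref{eq-recolor} can be realized by distinct vertices outside $V$. That is,
\[
\Phi(H;\sigma')=\varrho_H\,\E_S\Big[\chi_J\sum_{Z_1}(p-p')_{Z_1}\,\partial_{S\cup Z_1}g(p')\Big],
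\]
where $Z_1$ ranges over sets of edges from $V(S)$ to $[n]\setminus V$ that use each outside vertex at most once.

Now insert the exact Taylor expansion
\[
\partial_{S\cup Z_1}g(p')=\sum_{Z_2}(p'-p)_{Z_2}\,\partial_{S\cup Z_1\cup Z_2}\,g(p),
\]
where $Z_2$ is disjoint from $S\cup Z_1$. Given $Z=Z_1\cup Z_2$, the set $Z_1$ selects at most one edge of $Z$ at each outside vertex, with a factor $-1$ for each selection. Hence
\begin{equation}\label{eq-cancel}
\Phi(H;\sigma')=\varrho_H\sum_Z\ \prod_{u\notin V}(1-\deg_Zu)\ \E_S\big[\chi_J\,(p'-p)_Z\,\partial_{S\cup Z}\,g(p)\big].
\end{equation}
Only sets $Z$ that are disjoint from $S$, whose edges all meet $V(S)$, and in which no outside vertex has degree $1$, contribute. Call these sets \emph{admissible}.

Multiply \eqref{eq-cancel} by $\prod_v\mathsf K^{-1}(y_v,\sigma'_v)$ and sum over $\sigma'$. The term $Z=\emptyset$ gives $\Phi(H)$. In a general term, vertices not touched by $Z$ contribute the factor $1$, and the others contribute at most $2/\eta$ each. Conditioning on the colors of $V(S\cup Z)$, we get
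\[
|\Lift_\eta\Phi(H,y)-\Phi(H)|\le\sum_{Z\ne\emptyset\text{ admissible}}(C_\eta/n)^{|Z|}\,\E_S\big|F(S\cup Z,J\setminus V(Z))\big| .
\]
An admissible set consists of edges inside $V$ and stars of size at least $2$ centered outside $V$. So
\[
\sum_{Z\ne\emptyset\text{ admissible}}n^{-3|Z|/4}\le(1+n^{-3/4})^{|V|^2}\Big(1+\sum_{i\ge2}(|V|n^{-3/4})^i\Big)^n-1=O(D^2n^{-1/2})\le1 .
\]
By Cauchy--Schwarz,
\[
|\Lift_\eta\Phi(H,y)-\Phi(H)|^2\le\sum_{Z\ne\emptyset}\big(C_\eta^2\,n^{-5/4}\big)^{|Z|}\,\E_SF(S\cup Z,J\setminus V(Z))^2 .
\]

Multiply by $d^{-|S|}p_S$, average over the colors, and sum over $(S,J)$. We have $d^{-|S|}p_S\,n^{-|Z|}\le C^{|Z|}d^{-|S\cup Z|}p_{S\cup Z}$. A given pair $(S',J')$ with $|S'|\le D$ arises from at most $(q^2D)^z$ triples $(S,J,Z)$ with $|Z|=z$: one chooses $Z\subset S'$, and then which of its vertices were in $J$ and with which tags. By \eqref{eq-pars},
\[
\|\Lift_\eta\Phi-\Phi\|_d^2\le2\sum_{z\ge1}\big(C'_\eta Dn^{-1/4}\big)^z\,\mathfrak n(g)=o(1)\,\mathfrak n(g).\qedhere
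\]
\end{proof}

\subsection{Cutting patterns into trees}

For a set $E$ of edges of a pattern $H$, call the endpoints of $E$ \emph{marks}. Call a component of $H\setminus E$ a \emph{piece} if it contains a mark. We say that $E$ is a \emph{cut} if every piece is a tree with at most two marks, and no edge of $E$ joins two marks of one piece. An \emph{$M$-spider} is a tree with a vertex whose removal leaves components of fewer than $M$ vertices.

\begin{lemma}\label{lem-cut}
Let $M\ge2$. Every pattern with $k$ edges and excess $x$ has a cut of at most $9x+54k/M$ edges, such that the pieces are $M$-spiders and all other components have fewer than $M$ vertices.
\end{lemma}

Let $P_{\rm sp}$ be the restriction to $M$-spiders.

\begin{lemma}\label{lem-piece}
There is $C_0\ge1$ such that for every $M$ there is $\eta>0$ with
\[
\HS\big(\|P_{\rm sp}\cdot\|_{\lambda'}^2;\ \|\Lift_\eta\cdot\|_{d'}^2\big)\le C_0
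\]
on the finitely supported functions on $\mathcal T_m$, for $m=1,2$.
\end{lemma}

\begin{proof}
Let $h_m(k,\eta)$ be the same quantity with $P_k$ in place of $P_{\rm sp}$. Since $\|\cdot\|_{d''}\le\|\cdot\|_{d'}$, we have $h_1(k,\eta)\le(d''/\lambda')^k\mathcal N_k(d'',\eta)^{1/2}$. Lemma~\ref{lem-broom} and \eqref{eq-hs}, with $L=\Br_\ell$, give
\[
h_2(k,\eta)\le C^{\sqrt k}(d''/\lambda')^k\max_{\ell\le18\sqrt k}\mathcal N_{k+\ell+1}(d'',\eta)^{1/2}.
\]
By Lemma~\ref{lem-lift} and \eqref{eq-par}, the constant $C_0=2+\max_m\sum_k\limsup_{\eta\downarrow0}h_m(k,\eta)$ is finite.

A spider is determined by the multiset of branches at its center. So there are at most $(k+2)^{C(M)}$ marked colored $M$-spiders with $k$ edges. Each gives a rank-one form of norm at most $(d'/\lambda')^k$. Choose $M'$ so that the spiders with more than $M'$ edges contribute at most $1$. Then choose $\eta$ so that $\sum_{k\le M'}h_m(k,\eta)\le C_0-1$.
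\end{proof}

The \emph{type} of a cut is $\Gamma=(R,\mathcal P)$. Here $R$ is the pattern formed by the components without marks. The structure $\mathcal P$ is the isomorphism class of the uncolored graph $E$, together with the partition of its vertices into pieces. Suppose that $\mathcal P$ has $e$ edges and $j\le2e$ blocks, and fix an order of the blocks and of the marks in each block. Marked colored trees $\mathbf h=(h_1,\dots,h_j)$, one for each block, glue with $E$ and $R$ into a pattern $H(\mathbf h)$.

The number $|V(H(\mathbf h))|-|H(\mathbf h)|$ does not depend on $\mathbf h$; call it $\tau$. Put $\varkappa=n^\tau w(R)/\operatorname{Aut}(\mathcal P)$. Let $c_\Gamma(H)$ be the number of cuts of $H$ of type $\Gamma$. Counting vertex-labeled pairs $(H,E)$ in two ways gives, for every $\Theta\ge0$,
\begin{equation}\label{eq-glue}
\sum_Hw_n(H)\,c_\Gamma(H)\,\Theta(H)=\varkappa\sum_{\mathbf h}\prod_{i=1}^jw(h_i)\prod_{uv\in E}W_{\sigma_u\sigma_v}\ \Theta(H(\mathbf h)).
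\end{equation}

Let $\Psi(\mathbf h)=\Phi(H(\mathbf h))$. It depends linearly on $g$ and has finite support. The lift acts separately at each vertex. So $\Lift_\eta^{\otimes j}\Psi$ is $\Lift_\eta\Phi$ evaluated at $H(\mathbf h)$ and averaged over the survey of $R$. With $\delta=d'/d-1$, we have $c_\Gamma(H)\le\binom{|H|}e\le\delta^{-e}(d'/d)^{|H|}$. Thus Jensen's inequality, \eqref{eq-glue} and Lemma~\ref{lem-key} give
\[
\varkappa\,(d')^{-e-|R|}(1-\epsilon)^e\,\|\Lift_\eta^{\otimes j}\Psi\|_{d'}^2\le\delta^{-e}\|\Lift_\eta\Phi\|_d^2\le2\delta^{-e}\,\mathfrak n(g).
\]

Let $\mathfrak r_\Gamma(g)$ be the sum of $(\lambda')^{-|H|}w_n(H)\Phi(H)^2$ over patterns that have a cut of type $\Gamma$ into $M$-spiders. Again by \eqref{eq-glue},
\[
\mathfrak r_\Gamma(g)\le\varkappa\,(\lambda')^{-e-|R|}q^e\,\|P_{\rm sp}^{\otimes j}\Psi\|_{\lambda'}^2 .
\]
Combining the last two displays with \eqref{eq-hs} and Lemma~\ref{lem-piece}, we obtain
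\begin{equation}\label{eq-type}
\HS(\mathfrak r_\Gamma;\mathfrak n)\le2\Big(\frac{qC_0^2}{(1-\epsilon)\delta}\Big)^e .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop-low}]
For large $n$, Lemma~\ref{lem-cut} gives each regular pattern with $k$ edges a cut with $e\le60k/M$. We count the types of these cuts. The pattern $R$ is a multiset of $O(k)$ components with fewer than $M$ vertices, so it has at most $(k+2)^{C(M)}$ possibilities.

To encode $\mathcal P$, add an edge of a second kind between the two marks of each block of size two. The result has at most $2e$ edges and excess at most $K_1k/\log n$. As in \eqref{eq-count}, and using $k\le n^c$, there are at most $C^{k/M+1}\exp(3cK_1k)$ possibilities.

By \eqref{eq-type}, the $k$-th term of \eqref{eq-goal2} is therefore at most
\[
(\lambda'/\lambda)^k\,(k+2)^{C(M)}\,C^{k/M+1}\exp(3cK_1k),
\]
where $C$ and $K_1$ do not depend on $M$ or $c$. Choose $M$ large and $c$ small, and take $\eta$ from Lemma~\ref{lem-piece}. The bound is then summable in $k$, which proves \eqref{eq-goal2}.
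\end{proof}

\appendix
\section{Supplementary proofs}

\subsection{Proof of Lemma~\ref{lem-fock}}

We use the Fock space isometry \cite{LP11}. For a Poisson process with finite intensity $\Lambda$, let $\mathsf D^j$ be the $j$-fold difference obtained by adding $j$ points. Then $\varphi\mapsto(\E\mathsf D^j\varphi)_{j\ge0}$ is a unitary map from $L^2$ onto $\bigoplus_jL^2_{\rm sym}(\Lambda^{\otimes j}/j!)$.

We argue by induction on the depth. Given the root color $a$, the subtrees of the root form a Poisson process whose intensity has density $dW_{ac}$ with respect to $\GW_d$, where $c$ is the color of the subtree's root. Apply the isometry, and then the induction hypothesis in each of the $j$ variables. The coefficient indexed by $(H_1,\dots,H_j)$ is $\E\nabla_H\varphi$, where the root of $H$ has these subtrees. Summing over their orderings gives it the weight $d^{|H|}w(H)$. Functions of finite depth are dense, which proves the first claim.

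In $\nabla_H\bar\varphi$, the alternating sum vanishes unless percolation keeps every edge of $H$. This has probability $(d/d')^{|H|}$, which proves the second claim. The proofs for uncolored and surveyed trees are the same.

\subsection{Proof of Lemma~\ref{lem-limit}}

Start the label of each vertex at its color, and resample it uniformly at rate $1$. At time $\log(1/\eta)$ the labels form an $\eta$-survey. Let $\mathcal F_\eta$ be generated by the shape, with children randomly ordered, and the labels from that time on. By the Markov property, the conditional expectation in the lemma is $\E[\varphi\mid\mathcal F_\eta]$. This reverse martingale has an $L^2$ limit $\varphi_0$.

Given the colored tree, the label processes are independent mixing chains. So $\bigcap_\eta\mathcal F_\eta$ is conditionally independent of any finitely many of them on a bounded time interval, and is therefore conditionally trivial. Thus $\varphi_0$ is a function of the colored tree. Since $\varphi_0=\E[\varphi_0\mid\mathcal F_\eta]$ for every $\eta$, it lies in $\mathcal A_d$. Finally, $\langle\varphi_0,\psi\rangle=\langle\varphi,\psi\rangle$ for all $\psi\in\mathcal A_d$, so $\varphi_0=\Pi_d\varphi$.

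\subsection{Proof of Lemma~\ref{lem-lift}}

For a finitely supported function $a$ on $\mathcal T_1$, let $\varphi(t)=\sum_{H\subset t}a(H)$, summing over finite subtrees that contain the root. Then $\E\nabla_H\varphi$ equals $a(H)$ plus a combination of values of $a$ on larger trees. By triangularity, every finitely supported $\Phi$ is the coefficient function of such a $\varphi$. Put
\[
\tilde\varphi(t,y)=\sum_{H\subset t}\sum_{\sigma'}\prod_{v\in V(H)}\mathsf K^{-1}(y_v,\sigma'_v)\,a(H\text{ recolored by }\sigma').
\]
This is a function of the shape and the survey. Its conditional expectation given the colored tree is $\varphi$.

In $\E\nabla_H\tilde\varphi$, averaging the survey outside $H$ restores the true colors there. The term indexed by $\sigma'$ is then the mean of $\nabla_H\varphi$ with $H$ recolored by $\sigma'$, but with the offspring at each $v$ drawn from the intensity of color $\sigma_v$. This mean is a polynomial in the offspring intensities. Its Taylor expansion at the intensities of the colors $\sigma'_v$ is $d^{-|H|}\Phi(H;\sigma')$. Hence the coefficients of $\tilde\varphi$ are $\Lift_\eta\Phi$, and $\E\tilde\varphi^2=\|\Lift_\eta\Phi\|_d^2$.

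Let $\phi_H^\eta$ be the conditional expectation of $\phi_H$ given the shape and the survey. Then $\|P_k\Phi\|_d^2=\sum_{|H|=k}\langle\tilde\varphi,\phi_H^\eta\rangle^2$. So $\mathcal N_k(d,\eta)\le\sum_{|H|=|H'|=k}\langle\phi_H^\eta,\phi_{H'}^\eta\rangle^2$, which tends to $\mathcal N_k(d)$ by Lemma~\ref{lem-limit}.

\subsection{Proof of Lemma~\ref{lem-broom}}

The rows of $W/q$ sum to $1$. Summing over the colors of a broom therefore gives
\begin{equation}\label{eq-broom}
\sum_{H\in\mathcal T_{m-1}}w(H)\,\Br_\ell\Theta(H)=\frac1{\ell!}\sum_{H'\in\mathcal T_m}w(H')\,\Theta(H')\qquad(\Theta\ge0).
\end{equation}

(1) Let $H'$ have $k\ge1$ edges and no vertex of degree $\ell$ or $\ell+1$. Attach a broom at its last mark and remove that mark. The center is the only vertex of degree $\ell+1$, and the base is not a leaf. So the resulting tree has exactly one broom. Thus $(\Br_\ell\Phi)^2\ge\Br_\ell\big((P_{k,\ell}\Phi)^2\big)$ pointwise, and \eqref{eq-broom} applies.

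(2) We first show that $\Lift_\eta\Br_\ell\Phi=\Br_\ell\Lift_\eta\Phi$. Consider a broom of one of the enlarged trees $H'$ in \eqref{eq-recolor}. Its base is not a new leaf, for otherwise the whole tree would be unmarked. If the broom contains a new leaf, its term does not depend on the color $c$ of that leaf. It then cancels, because $\sum_c(W_{ac}-W_{bc})=0$. Otherwise it is a broom of $H$ to which no leaves were attached. Its term does not depend on $\sigma'$ on the broom, and the corresponding factors $\mathsf K^{-1}$ sum to $1$. This proves the identity.

A tree $H$ has at most $|H|$ brooms. By Cauchy--Schwarz and \eqref{eq-broom},
\[
\ell!\,\|\Br_\ell\Lift_\eta\Phi\|_{x'}^2\le\sum_k(k+\ell+1)(x')^{-\ell-1}(x/x')^k\,\|P_k\Lift_\eta\Phi\|_x^2\le C^\ell\|\Lift_\eta\Phi\|_x^2 .
\]

(3) The squared Hilbert--Schmidt norm for $P_k$ is the sum of the squared entries of the Gram matrix of the normalized coordinate functionals. For $P_{k,\ell}$ it is the same sum over a principal submatrix. A tree with $k$ edges has at most $2\sqrt k$ distinct degrees. So each entry is lost for at most $8\sqrt k$ values of $\ell$. There are at least $16\sqrt k$ values of $\ell$, and averaging over them proves the claim.

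\subsection{Proof of Lemma~\ref{lem-survey}}

We use the following result \cite[Propositions 2.1 and 2.2]{MRW24}, applied to $A^0$, which is above the KS bound. There are constants $t$ and $r$ with the following property. Let $A^{(r)}$ count nonbacktracking walks of length $r$, let $\Delta$ be the degree matrix, and put
\[
\mathbf M=A^{(r)}\big(I-tA^0+t^2(\Delta-I)\big)A^{(r)}.
\]
Then, with high probability, $\mathbf M$ has at most $q$ negative eigenvalues, and its quadratic form at each centered community indicator is at most $-\Omega(n)$.

For $c\in\mathbb R^q$ with $c\perp\one$, let $x_c=(c_{\sigma_v})_v$. By the law of large numbers for local functions, $\langle x_c,\mathbf Mx_c\rangle/n$ and $|\mathbf Mx_c|^2/n$ converge in probability to quadratic forms in $c$. These are invariant under permutations, so they are multiples of $|c|^2$. The first multiple is negative by the cited result. Let $P_-$ be the projection onto the negative eigenspace. Then $\langle x_c,\mathbf Mx_c\rangle\ge-|P_-x_c|\,|\mathbf Mx_c|$. Hence, with high probability, $|P_-x_c|\ge\beta\sqrt n\,|c|$ for all $c\perp\one$, where $\beta>0$ is a constant.

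Let $z_v\in\mathbb R^q$ be $\sqrt n$ times the $v$-th coordinates of an orthonormal basis of this eigenspace, padded with zeros. Then $\sum_v|z_v|^2\le qn$. Reset $z_v$ to $0$ if $|z_v|>K$. This changes $\frac1n\sum_vc_{\sigma_v}z_v$ by at most $q|c|/K$. So for a large constant $K$, the means $\bar z_a$ over the color classes satisfy $|\sum_ac_a\bar z_a|\ge\beta'|c|$ for all $c\perp\one$, with $\beta'>0$ constant. The points $\nu_a=\frac1q\sum_bW_{ab}\bar z_b$ are therefore affinely independent, with a uniform lower bound of the same kind.

Given $(\sigma,A^0)$, the out-neighborhoods in $A^2$ are independent. Up to $o(1)$ in total variation, a vertex of color $a$ has $\mathrm{Poisson}(d_1)$ out-neighbors, whose $z$-values are i.i.d.\ with mean $\nu_a$. Averaging over vertices of out-degree $j$ estimates $\frac1q\sum_a\nu_a^{\otimes j}$ to within $o(1)$, for each $j\le q$. By Newton's identities these tensors determine the polynomial $\prod_a(u-\langle\nu_a,x\rangle)$ in $(u,x)$, and hence the set $\{\nu_a\}$. By compactness, a best fit over a grid of mesh $1/\log n$ recovers this set to within $o(1)$.

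Let $\Theta$ be the affine map of least norm from $\mathbb R^q$ to $\{x:\sum_ax_a=1\}$ that sends the estimate of $\nu_a$ to $e_a$. Its norm is bounded. So for a small constant $\eta'$, the vector $(1-\eta')\one/q+\eta'\Theta(z)$ is a probability vector whenever $|z|\le K$. If $v$ has exactly one out-neighbor $u$, draw $\hat y_v$ from this vector with $z=z_u$. Otherwise draw it uniformly.

Using the true points $\nu_a$ in place of their estimates changes $o(n)$ draws, up to a permutation of $[q]$. With the true points, the draws are independent given $(\sigma,A^0)$. Their laws are within $o(1)$ of those of an $\eta_0$-survey, where $\eta_0=\eta'd_1e^{-d_1}$. Coupling them vertex by vertex proves the lemma.

\subsection{Proof of Lemma~\ref{lem-cut}}

There are at most $2k/M$ components with at least $M$ vertices. In each, choose a rooted spanning tree and cut all other edges. Then process the vertices from the leaves upward. Cut the edge above $v$ whenever the part still attached below $v$, including $v$, has at least $M$ vertices. Cut one further edge if the component has not yet been cut. In total we have cut $e_0\le x+6k/M$ edges, and every piece is an $M$-spider.

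In each piece, take the smallest subtree containing its marks. Call the marks and the branch points of this subtree \emph{key} vertices. Cut all edges of the subtree that meet a key vertex. A piece with $m$ marks has at most $2m$ key vertices, so this adds at most $4m$ edges, and at most $8e_0$ overall.

Each new piece contains either one key vertex as its only mark, or the interior of a path between two key vertices, which carries at most two marks. Every cut edge meets a key vertex, so none joins two marks of one piece. Finally, subtrees of $M$-spiders are $M$-spiders.

\end{document}
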